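# The critical window for shotgun assembly of sparse Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the least radius $r$ for which the multiset of $r$-neighbourhoods of $G(n,\lambda/n)$ determines the graph up to isomorphism. For fixed $\lambda>0$, Ding, Jiang and Ma determined $R$ up to an error $o(\log n)$. We show that $R$ has bounded fluctuations and follows an explicit discretised Gumbel law. In the critical window, the number of graphs consistent with the data is $2^N$, where $N$ is asymptotically Poisson. With high probability, a simple polynomial-time algorithm succeeds at every radius $r\ge R$. We also show that $R\sim\log n/(2\lambda)$ when $1\ll\lambda\ll\log n$.

## 1. Introduction

The *$r$-profile* of a graph $G$ is the multiset, over all vertices $x$, of the isomorphism classes of the induced balls of radius $r$ rooted at $x$. Let $M_r(G)$ be the number of isomorphism classes of graphs with the same $r$-profile as $G$. It is non-increasing in $r$. The graph is *identifiable* at radius $r$ if $M_r(G)=1$, and $R(G)$ is the least such $r$.

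Let $\mathbf T,\mathbf T'$ be independent Galton–Watson trees with Poisson($\lambda$) offspring. A subscript $k$ on a rooted tree denotes truncation at depth $k$. Put
$$g_k=\mathbb P(\mathbf T_k\cong\mathbf T'_k),\qquad \gamma=\mathbb P(\mathbf T\cong\mathbf T'),\qquad \alpha=\lambda^2\gamma,\qquad r_*=\frac{\log n}{\log(1/\alpha)}.$$
We write "whp" for "with probability tending to 1".

### Previous results

Let $G\sim G(n,\lambda/n)$. Mossel and Ross [10] introduced the problem and proved that $R(G)=\Theta(\log n)$ whp for fixed $\lambda\ne1$. Ding, Jiang and Ma [5] proved that $R(G)=(1+o(1))r_*$ whp for every fixed $\lambda>0$, and gave a polynomial-time algorithm for $r\ge(1+\varepsilon)r_*$. To my knowledge this is the best result for fixed $\lambda$; see also the recent accounts in [4, 7]. For random regular graphs the radius is known up to an additive constant [8].

For $4\le r=o(\log n)$, Johnston, Kronenberg, Roberts and Scott [9] showed that the transition to identifiability occurs at $\lambda=\Theta(\log n/r)$. Their upper and lower constants differ.

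### New results

Lemma 3 shows that $\kappa=\lim_{k\to\infty}(g_k-\gamma)/\alpha^k$ exists in $(0,\infty)$. Define
$$c_\lambda=\frac{\lambda^2(1-\alpha)\kappa^2}{4\alpha^2},\qquad \mu=\mu(n,r)=c_\lambda n^2\alpha^{2r}=c_\lambda\,\alpha^{2(r-r_*)}.$$

**Theorem 1.** *Fix $\lambda>0$ and let $G\sim G(n,\lambda/n)$.*

1. *Uniformly in $r\ge1$,*
$$\mathbb P(G\text{ is identifiable at radius }r)=e^{-\mu}+o(1).$$
2. *If $r=r_*+O(1)$, then $\mathbb P(M_r(G)=2^j)=e^{-\mu}\mu^j/j!+o(1)$ for each $j\ge0$.*
3. *Uniformly in $r\ge1$, the largest probability with which any rule recovers the isomorphism class of $G$ from its $r$-profile is $e^{-\mu/2}+o(1)$.*
4. *A polynomial-time algorithm, which does not use $\lambda$, attains this probability. Whp it recovers $G$ simultaneously for all $r\ge R(G)$.*

In particular, $G$ is identifiable whp if and only if $r-r_*\to+\infty$, and non-identifiable whp if and only if $r-r_*\to-\infty$.

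**Theorem 2.** *If $\lambda\to\infty$ and $\lambda=o(\log n)$, then $R(G)=(1+o(1))\log n/(2\lambda)$ whp.*

Thus, for $1\ll r\ll\log n$, the transition found in [9] is sharp and occurs at $\lambda=\log n/(2r)$.

### Method

The profile assigns a type to every half-edge. Every graph with that profile is reached from $G$ by switching pairs of edges of equal type, so it suffices to understand a single switch. One first-moment estimate for pairs of walks (Lemma 6) shows that every switch that changes the isomorphism class comes from two disjoint trees. We then count these pairs of trees.

Typed half-edges come from Bordenave and Caputo [2]; see also [3]. Edge switches are used as obstructions at radius 3 in [9]. The recursion in Lemma 3(b) adapts one in [5]. The Poisson count of repeats is modelled on the theory for random strings [1, 6]. The proofs below use only textbook facts.

**Conventions.** All walks are non-backtracking, and a *path* has no repeated vertex. Rooted trees *agree to depth $k$* if their truncations at depth $k$ are isomorphic. We write $B\oplus A$ for the tree $B$ with $A$ attached as a new subtree of its root. The subtrees of a root form a multiset, so we have *cancellation*: $B\oplus A\cong B\oplus A'$ implies $A\cong A'$, and $B\oplus A\cong B'\oplus A$ implies $B\cong B'$. Throughout, $n$ is large.

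## 2. Galton–Watson trees

The numbers of subtrees of each isomorphism type at the root of $\mathbf T_k$ are independent Poisson variables. By induction, if $\tau$ has height at most $k$ and has $I$ vertices of depth less than $k$, then
$$p_k(\tau):=\mathbb P(\mathbf T_k\cong\tau)=\frac{\lambda^{|\tau|-1}e^{-\lambda I}}{|\operatorname{Aut}\tau|}.\tag{1}$$
Put $s=\lambda e^{-\lambda}$, $\zeta=\alpha/s^2$ and $m_k=\max_\tau p_k(\tau)$.

**Lemma 3.**

(a) *For fixed $\lambda$, $g_k\to\gamma$ and $m_k\to e^{-\lambda}$. Also $1<\zeta<2$, $\alpha<1$ and $\lambda^2\alpha<1$.*

(b) *The limit $\kappa$ exists in $(0,\infty)$.*

(c) *As $\lambda\to\infty$, $g_3\sim\gamma\sim e^{-2\lambda}$ and $m_3\sim e^{-\lambda}$.*

*Proof.* (a) Write $g_k=a_k+b_k$, where $b_k$ is the probability that $\mathbf T\cong\mathbf T'$ and their height is less than $k$. Then $b_k\le\gamma\le g_k$.

If the two trees have equal nonzero sizes in one generation, their next generation sizes coincide with probability at most the largest atom of Poisson($\lambda$). Hence $a_k$ decays exponentially. So $g_k\to\gamma$, and only finite trees contribute to $\gamma$.

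A tree of height $k$ has $p_k(\tau)^2\le a_k$. A lower tree has $p_k(\tau)\le s^{|\tau|}/\lambda\le e^{-\lambda}$, with equality for the single vertex. Thus $m_k\to e^{-\lambda}$.

By (1), Cayley's formula and $s\le1/e$,
$$s^2<\alpha=\sum_{\tau\text{ finite}}\frac{s^{2|\tau|}}{|\operatorname{Aut}\tau|^2}\le\sum_{m\ge1}\frac{m^{m-1}}{m!}s^{2m}\le\frac{s^2}{1-es^2}<2s^2.$$
Therefore $\alpha<2e^{-2}<1$ and $\lambda^2\alpha<2\lambda^4e^{-2\lambda}\le32e^{-4}<1$.

(b) Let $d_k=g_k-\gamma$, the probability that the trees agree to depth $k$ but are not isomorphic. Consider pairs consisting of one subtree at each root, such that the two subtrees agree to depth $k-1$ but are not isomorphic. We use the Poisson identity: summing over a distinguished subtree at the root gives a factor $\lambda$, and the subtree and the remainder become independent copies of $\mathbf T$.

The event defining $d_k$ requires such a pair whose remainders agree to depth $k$. Conversely, by cancellation, the event holds if there is such a pair whose remainders are isomorphic and of height less than $k$. A pair of the second kind is unique, since its members are the only subtrees of height at least $k-1$. Hence
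$$\lambda^2b_kd_{k-1}\le d_k\le\lambda^2g_kd_{k-1}\qquad(k\ge1).$$
So every $d_k$ is positive and $|d_k/(\alpha d_{k-1})-1|\le a_k/\gamma$. The right side is summable, which proves (b).

(c) Let $Q(x)$ be the probability that two independent Poisson($x$) variables are equal. Then $Q(x)\le e^{-2x+x^2}$, $Q(x)=O(x^{-1/2})$, and $g_{k+1}=\prod_\tau Q(\lambda p_k(\tau))$.

At least ten trees $\tau$ have $\lambda p_1(\tau)=\Omega(\sqrt\lambda)$, so $g_2=O(\lambda^{-5/2})$. Consequently
$$e^{-2\lambda}\le\gamma\le g_3\le e^{-2\lambda+\lambda^2g_2}\sim e^{-2\lambda}.$$
Finally, $e^{-\lambda}\le m_3\le\sqrt{g_3}$. ∎

## 3. Types and switches

Fix $r\ge2$ and put $h=r-1$. A multigraph consists of vertices, *darts* (half-edges), each with a tail vertex, and a fixed-point-free involution $\iota:e\mapsto\bar e$ on the darts. The head of $e$ is the tail of $\bar e$. In a simple graph, $xy$ denotes the dart from $x$ to $y$.

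We use three rooted trees.

- $T(e)$ is the tree of walks starting with $e$. Its root has one subtree $T(f)$ for each dart $f\ne\bar e$ leaving the head of $e$.
- $U(x)$ is the tree of walks starting at $x$. Its root has one subtree $T(f)$ for each dart $f$ leaving $x$.
- The *side tree* of a walk $(y,x,z)$ at $x$ is $U(x)$ with the subtrees $T(xy)$ and $T(xz)$ removed.

Each node *projects* to the last vertex of its walk. If $T(e)$ or a side tree is finite, it projects injectively onto a subtree of the graph that is attached to the rest only at its root. We then identify it with that subtree.

The *type* of $e$ is the pair of isomorphism classes $(T_h(\bar e),T_h(e))$. Call a component *small* if it is unicyclic and has diameter less than $r$. Let $G^\circ$ be the union of the other components of $G$.

A *re-pairing* of $G$ is a multigraph obtained by pairing the darts of $G^\circ$ anew, so that darts of type $(A,B)$ are paired with darts of type $(B,A)$. A *twin pair* is an ordered pair $(e,e')$ of darts of $G^\circ$ of the same type, with $e'\notin\{e,\bar e\}$.

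The *switch* at darts $e=ab$ and $e'=a'b'$ replaces these edges by $ab'$ and $a'b$. Formally, it conjugates $\iota$ by the transposition $(e\ e')$, or equivalently by $(\bar e\ \bar e')$. The pair $(e,e')$ is *trivial* if the result is isomorphic to the original multigraph.

**Lemma 4.**

(a) *Re-pairing preserves the type of every dart. Every re-pairing is reached by a sequence of switches at darts of $G^\circ$ of equal type.*

(b) *Every graph with the $r$-profile of $G$ is isomorphic to a re-pairing of $G$.*

(c) *From the $r$-profile one can construct, in polynomial time, a multigraph isomorphic to a re-pairing of $G$.*

*Proof.* (a) Suppose $e$ is newly paired with $f$. Then $\bar f$ has the type of $e$. By induction on $j\le h$, the new $T_j(e)$ is isomorphic to the old $T_j(\bar f)$, and hence to the old $T_j(e)$.

If $f\ne\bar e$, the switch at $(e,\bar f)$ creates the desired pair $\{e,f\}$ and destroys no desired pair. Repeating this step gives the re-pairing.

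(b) The ball at $x$ shows whether $x$ lies in a small component, and if so it shows the whole component. So the profile determines the small components with their multiplicities. The ball also determines $U_r(x)$, and hence the types of the darts at $x$. Only the pairing of the darts of $G^\circ$ remains to be specified.

(c) We may assume $r\le n$. Isomorphism of unicyclic graphs is decidable in polynomial time, so the small components can be recovered. The classes of the trees $T_j(f)$ can be named canonically for $j=0,\dots,h$, in all balls at once, by sorting the multisets of names of their subtrees. Now pair the darts of type $(A,B)$ with those of type $(B,A)$ by any fixed rule depending only on the profile. ∎

The procedure in (c) is the algorithm of Theorem 1.

**Lemma 5.** *Let $G$ be a simple graph.*

(a) *The pair $(e,e')$ is trivial if $e'=\bar e$, or if $e,e'$ have the same head, or if $T(e),T(e')$ are finite, isomorphic and vertex-disjoint.*

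(b) *A twin pair is trivial if $T(e)$ or $T(\bar e)$ has height less than $h$.*

(c) *Let $(y,x,z)$ and $(y',x',z')$ be walks with $x\ne x'$ whose side trees are finite and isomorphic. Suppose that $T(xy),T(xz),T(x'y'),T(x'z')$ are all at least as high as these side trees. Then the switches at $(yx,y'x')$ and at $(xz,x'z')$ give isomorphic multigraphs.*

*Proof.* (a) In the first two cases the graph is unchanged. In the third, exchange the two trees.

(b) Reversing both darts does not change the switch, so assume $T(e)$ is no higher than $T(\bar e)$. Then $T(e)\cong T(e')$, and neither $T(\bar e)$ nor $T(\bar e')$ is lower than these trees.

If the edge $e'$ lay inside $T(e)$, then $T(e')$ or $T(\bar e')$ would be strictly lower than $T(e)$. So it does not, and likewise $e$ does not lie in $T(e')$. If the two trees shared a vertex, the connected subgraph $T(e)+e$ would lie in the component $T(e')$ of $G-e'$. Hence they are disjoint, and (a) applies.

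(c) If $x'$ lay in the side tree at $x$, one of $x'y',x'z'$ would point away from $x$, and its tree would be too low. The same holds with $x,x'$ exchanged. Each side tree is attached only at its root, so the side trees are disjoint.

Let $\pi_0$ exchange the darts of the two side trees by an isomorphism. It commutes with $\iota$. The permutation $\pi=\pi_0\,(xy\ \ x'y')\,(xz\ \ x'z')$ preserves the partition of the darts by tails. Conjugation by $\pi$ turns the first switched involution into the second. ∎

## 4. A first-moment estimate

We work in one of two regimes, each with an auxiliary depth $K$.

- **Regime A:** $\lambda$ is fixed, $h=r_*+O(1)$, and $K=\lceil\log\log n\rceil$.
- **Regime B:** $\lambda\to\infty$, $\lambda=o(\log n)$, $h=\lceil(1+\delta)\log n/(2\lambda)\rceil$ for a fixed $\delta\in(0,1)$, and $K=3$.

In both regimes $h\to\infty$, $h=O(\log n)$ and $K=o(h)$. By Lemma 3, we also have
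$$\max(1,\lambda)^h\le n^{1/2},\qquad(he^\lambda)^K=n^{o(1)},\qquad g_K\sim\gamma,\qquad m_K\sim e^{-\lambda}.\tag{2}$$

Call a walk *tame* if every subwalk of length less than $h$ traces a graph with at most one cycle. Paths are tame.

Consider a pair of walks $(x_0,\dots,x_m)$ and $(x'_0,\dots,x'_m)$ in $G$. Position $i$ is *matched* if $0<i<m$, $x_i\ne x_i'$, and the side trees of the two walks at position $i$ agree to depth $K$.

A *$q$-system* is a list of at most $q$ such pairs of tame walks, with lengths in $[1,3h]$ and at most $qK$ unmatched positions in total. The walks may overlap arbitrarily. Let $F$ be the union of the walks. The *classes* of the system are the equivalence classes on $V(F)$ generated by the relations $x_i\sim x_i'$ at all positions. Its parameters are
$$v=|V(F)|,\qquad\chi=|V(F)|-|E(F)|,\qquad c=\text{the number of classes}.$$
Note that $\chi$ is at most the number of components of $F$, with equality only for a forest. A vertex that occurs at a matched position is not a singleton class. So there are $O(K)$ singleton classes, and $2c\le v+O(K)$.

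**Lemma 6.** *Fix $q$. In either regime, the expected number of $q$-systems with parameters $(v,\chi,c)$ is at most*
$$n^{\chi+o(1)}s^v\zeta^c+O(1/n),$$
*uniformly in the parameters.*

*Proof.* A *pattern* is a list of pairs of tame walks as above, up to relabelling of the vertices, together with a set of at most $qK$ *exempt* positions. We require $0<i<m$ and $x_i\ne x'_i$ at all other positions. A *copy* of the pattern is an embedding of $F$ in $G$ under which all non-exempt positions are matched.

*Step 1: counting patterns.* The graph $F$ has $O(h)$ edges, at most $2q$ components and at most $4q$ leaves. Also $\sum_x(\deg_Fx-2)=-2\chi$. So $F$ is a subdivision of a multigraph with $O(1+|\chi|)$ edges, and there are $h^{O(1+|\chi|)}$ choices for $F$.

The cycle space of $F$ has dimension $\beta\le2q-\chi$. Hence $F$ has at most $2^\beta$ cycles, and at most $2^\beta$ paths between any two vertices. A walk tracing at most one cycle consists of a path, then a walk around a cycle in one direction, then a path. A tame walk of length at most $3h$ splits into at most four such walks. There are therefore $h^{O(K+|\chi|)}$ patterns with a given $\chi$.

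The expected number of embeddings of $F$ is at most $n^\chi\lambda^{v-\chi}$, which is at most $n^{\chi+3q}$ by (2). So for a suitable constant $C=C(q)$, the patterns with $\chi<-C$ contribute $O(1/n)$ in total. There are $n^{o(1)}$ remaining patterns. Fix one of them.

*Step 2: blocks.* Call a path of length two in $F$ a *corner*. All but $O(1)$ vertices of $F$ have degree two, and all but $O(1)$ corners are centred at such vertices.

Link two corners if they occur together at a non-exempt position. Put two vertices of degree two in the same *block* if their corners are joined by a chain of links. In a copy, all side trees in a block agree to depth $K$.

The classes arise from the components of the link graph by adding the leaves of $F$ and making $O(K)$ mergers. The mergers come from exempt positions and from corners with a common centre. So there are at most $c+O(K)$ blocks.

A vertex that is alone in its block either occurs at an exempt position or is linked to one of the $O(1)$ corners at vertices of higher degree. So there are $O(K)$ singleton blocks.

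*Step 3: exposing the side trees.* Fix a placement of $F$ on the vertex set, and condition on its edges being present. Declare its vertices *found*.

Going through the blocks one after another, run a breadth-first search to depth $K$ from each vertex $x$ of degree two. Query only the pairs between the current vertex and vertices not yet found. This produces disjoint rooted trees $S_x$. Abort if any vertex receives more than $\log^2n$ children; this has probability $n^{-\omega(1)}$.

Before an abort only $n^{o(1)}$ vertices are found, so each offspring number is $\operatorname{Bin}(n-n^{o(1)},\lambda/n)$. Given the earlier searches, the law of $S_x$ is therefore within $n^{-1+o(1)}$ of that of $\mathbf T_K$ in total variation.

Afterwards, reveal the unqueried pairs of found vertices, other than the edges of $F$. Call the edges among them *surplus*. For any constant $C'$, the probability of more than $C'$ surplus edges is at most $n^{-C'/2}$. Choose $C'=C'(q)$ so large that this event and the abort contribute $O(1/n)$, summed over all patterns and placements.

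If no surplus edge touches $S_x$, then $S_x$ is the side tree at $x$ truncated at depth $K$. So in any remaining copy we can discard at most $2C'$ vertices, in one of $h^{O(1)}$ ways, so that the trees $S_x$ in each block are isomorphic.

Consider a block with $j\ge2$ retained vertices. Given the earlier blocks, the probability that there is no abort and its trees are isomorphic is at most
$$(g_K+n^{-1/2})(m_K+n^{-1/2})^{j-2}=(1+o(1))^j\,\lambda^{-j}s^j\zeta.$$
Here we used (2) and $e^{-\lambda}=n^{-o(1)}$.

There are at most $c+O(K)$ such blocks, and together they retain $v-O(K)$ vertices. Multiply these bounds together and by $n^\chi\lambda^{v-\chi}$. Since $1<\zeta<2$ and $v=O(\log n)$, (2) shows that the result is at most $n^{\chi+o(1)}s^v\zeta^c$. ∎

From now on, *system* means $100$-system.

In Regime B put $\varepsilon=1/100$. In Regime A, Lemma 3(a) lets us choose $\rho>\max(1,\lambda)$, $\varepsilon\in(0,1/100]$ and $\theta<1/2$ with $\rho^{1+\varepsilon}<\alpha^{-\theta}$. In both regimes set
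$$L=\lceil\varepsilon h\rceil,\qquad H=h+L.$$
Consider the following properties.

- **(G1)** No connected subgraph with at most $h$ vertices has more edges than vertices. In particular, every walk is tame.
- **(G2)** Every system has $v\le(2\chi+\varepsilon)h$.
- **(G3)** Every system with $v\ge2\chi h$ has $v-2c\le\varepsilon h$.
- **(G4)** Every ball of radius $H$ has at most $n^\theta$ vertices.

In Regime A, call a graph *good* if it has all four properties, and *bad* otherwise.

**Lemma 7.**

(a) *In Regime A, $G$ is bad with probability $O(n^{-\eta})$ for some $\eta>0$. For each fixed $q$, the expected number of $q$-systems with $v\ge2\chi h$ is at most $n^{o(1)}$. Also $\mathbb P(|\mathbf T_H|>n^\theta)=n^{-\omega(1)}$.*

(b) *In Regime B, whp (G1) and (G2) hold, and no system has both $\chi\ge1$ and $v\ge2\chi h$.*

*Proof.* A subgraph violating (G1) contains a path whose vertices span two further edges. By (2), this has probability at most
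$$\sum_{m\le h}n^mm^4(\lambda/n)^{m+1}\le n^{-1/2+o(1)}.$$

There are $h^{O(1)}=n^{o(1)}$ parameter triples. Since $s^v\zeta^c\le n^{o(1)}\alpha^{v/2}$, the expected number of $q$-systems with $\chi<0$ is at most $n^{-1+o(1)}$. So consider $0\le\chi\le2q$.

(a) Here $n=\Theta(\alpha^{-h})$, so the main term in Lemma 6 equals
$$n^{o(1)}\,\alpha^{(v-2\chi h)/2}\,\zeta^{-(v-2c)/2}.$$
Recall that $\alpha<1<\zeta$ and $v-2c\ge-O(K)$. This expression is therefore polynomially small for parameters violating (G2) or (G3), and it is at most $n^{o(1)}$ when $v\ge2\chi h$.

Let $Z_m$ be the generation sizes of a branching process with Poisson($\lambda$) or $\operatorname{Bin}(n,\lambda/n)$ offspring. Choose $u_0>0$ with $\lambda(e^u-1)\le\rho u$ on $[0,u_0]$. Induction gives $\mathbb E\exp(u_0\rho^{-m}Z_m)\le e^{u_0}$, so
$$\mathbb P(Z_m>\rho^m\log^2n)=n^{-\omega(1)}.$$
Since $(H+1)\rho^H\log^2n\le n^\theta$, this proves the bound for $\mathbf T_H$. Domination of breadth-first search by the binomial process gives (G4).

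(b) Here $(2\lambda)^{O(h)}=n^{o(1)}$, so the main term in Lemma 6 is $n^{\chi+o(1)}e^{-\lambda v}$. Put $\eta=\min(\delta,\varepsilon)/2$. Whp every system has $\chi\ge0$ and
$$v\le\frac{(\chi+\eta)\log n}{\lambda}\le\frac{2h(\chi+\eta)}{1+\delta}.$$
Both assertions about systems follow. ∎

## 5. Nontrivial switches have long spines

In this section $G$ satisfies (G1) and (G2).

For darts $e,e'$, define the forward and backward *depths*
$$k=\sup\{j:T_j(e)\cong T_j(e')\},\qquad l=\sup\{j:T_j(\bar e)\cong T_j(\bar e')\}.$$
Let $(e,e')$ be a twin pair, so $k,l\ge h$. Put $k^*=\min(k,H)$ and $l^*=\min(l,H)$. Fix isomorphisms $T_{k^*}(e)\to T_{k^*}(e')$ and $T_{l^*}(\bar e)\to T_{l^*}(\bar e')$.

A node of depth $j$ in $T_{k^*}(e)$ is a walk $(x_{-1},x_0,\dots,x_j)$ with $e=x_{-1}x_0$. Together with its image $(x'_{-1},\dots,x'_j)$, it forms a *forward branch of depth $j$*. Backward branches are defined in the same way from $\bar e,\bar e'$.

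A branch *meets* at $i\ge0$ if $x_i=x_i'$ or $\{x_{i-1},x_i\}=\{x'_{i-1},x'_i\}$. It is *free* if it never meets. It is *stopped* if it first meets at its last index.

The side trees at an index $0\le i<j$ agree to depth $k^*-i$ (or $l^*-i$ for a backward branch). So a free or stopped branch has at most $K+2$ unmatched positions. The two fixed isomorphisms together also give
$$U_{h-i}(x_i)\cong U_{h-i}(x'_i)\qquad(0\le i\le\min(j,h)).\tag{3}$$

Call a dart $f$ *tall* if $T(f)$ has height at least $L$. A *junction* is a vertex with at least three tall outgoing darts. The next lemma deals with short cycles.

**Lemma 8.** *Suppose two branches of a twin pair, each free or stopped, form a system with $\chi\le0$.*

(a) *Neither branch has an index $0\le i\le L$ at which $x_i\ne x'_i$ and $x_i$ is a junction.*

(b) *Neither branch has a free initial part of depth $L$.*

*Proof.* By (G2), $v\le L$. The graph $F$ has at most two components, and by (G1) each has at most one cycle. Since $\chi\le0$, each is unicyclic.

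We use the following consequence of (G1). If $Z$ is a union of disjoint cycles with at most $L$ vertices in total, then the subgraph induced within distance $3L$ of $Z$ consists of $Z$ with trees attached. Indeed, any further edge would give a connected subgraph with two cycles and at most $7L\le h$ vertices.

(a) Suppose $i$ is such an index. Let $Z$ be the union of the cycles of $F$, and let $d$ denote distance from $Z$ in $G$. By (3), $U_{L+1}(x_i)\cong U_{L+1}(x_i')$, so both vertices are junctions. By symmetry assume $d(x_i)\ge d(x_i')$.

At most two darts at $x_i$ fail to lead away from $Z$, so some tall dart does lead away. Follow it to obtain a path $z_0=x_i,z_1,\dots,z_{L+1}$ with $d(z_t)=d(x_i)+t$. Let $(z'_t)$ be its image under the isomorphism.

Suppose $z_t=z_t'$. Then $d(z'_t)\ge d(x'_i)+t$, so the second walk also moves away from $Z$ at each of its first $t$ steps. Retracing both walks towards $Z$ gives $x_i=x'_i$, which is false.

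We may therefore add this pair of walks to the system, with at most $K+2$ new unmatched positions. Both walks start in $F$, so $\chi$ does not increase. The new system has $v>L$, contrary to (G2).

(b) Suppose a branch is free up to index $L$. Since $v\le L$, the walk $x_0,\dots,x_L$ repeats a vertex, and so it traverses a cycle $Z$ of length at most $L$.

By (a), no vertex of $Z$ is a junction. The darts along $Z$ are tall, so no dart leading away from $Z$ is tall. The component is therefore unicyclic, with diameter at most $3L<r$. It is small, contrary to $e\in G^\circ$. ∎

A *spine* of a twin pair is a system consisting of a free forward branch and a free backward branch, both of depth $h$. Joining the branches gives two walks
$$P=(x_{-h-1},\dots,x_h),\qquad P'=(x'_{-h-1},\dots,x'_h).$$

**Proposition 9.** *Every nontrivial twin pair has a spine. The spine satisfies $\chi\ge1$, $v\ge2\chi h$ and $v-c=2h+2$.*

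*Proof.* By Lemma 5(b), there are branches of depth $h$ on both sides. Suppose that no forward branch of depth $h$ is free. Take one, and let it first meet at $j$.

Suppose first that for every $0\le i<j$ the side tree at $x_i$ has height less than $h-i$. Each of these side trees is then isomorphic to its partner at $x_i'$. The darts $x_ix_{i\pm1}$ and $x'_ix'_{i\pm1}$ have trees of height at least $h-i-1$. Repeated use of Lemma 5(c) moves the switch to $(x_{j-1}x_j,\,x'_{j-1}x'_j)$. There it is trivial by Lemma 5(a), a contradiction.

So a second branch of depth $h$ leaves the first at some $x_i$ with $0\le i<j$. Stop both branches at their first meetings. Each then gives a walk that starts with $e$ and ends with $\bar e'$: go out along one of its walks and return along the other, traversing a shared last edge only once.

The two resulting walks are distinct and have the same endpoints. So the union of the stopped branches is connected and contains a cycle, and $\chi\le0$. Lemma 8(b) gives $i<L$. The two forward darts and the backward dart at $x_i$ are then tall, contrary to Lemma 8(a).

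The same argument applies backwards, so a spine exists. Lemma 8(b) gives $\chi\ge1$.

It remains to study the auxiliary multigraph on $V(F)$ with the $2h+2$ edges $x_ix'_i$. Its components are the classes. We show that it is a forest, which gives $v-c=2h+2$.

If $F$ is disconnected, one of its two components is a tree. Then one of $P,P'$ is a path disjoint from the other, and the claim is clear. If $\chi=2$, both are paths. In either case $v\ge2\chi h$.

If $F$ is connected, it is a tree, both walks are paths, and again $v\ge2\chi h$. The map $\psi:x_i\mapsto x'_i$ is injective and preserves distances in $F$. A cycle of the auxiliary multigraph would be a periodic orbit of $\psi$. Then $\psi$ would map the subpath spanned by this orbit onto itself, and so fix its middle vertex or middle edge. That would be a meeting, which is impossible. ∎

**Proof of Theorem 2.** Fix $\delta\in(0,1)$ and work in Regime B. By Lemma 7(b) and Proposition 9, whp every twin pair is trivial. This property is invariant under isomorphism, so it persists along any sequence of switches as in Lemma 4(a). Hence every re-pairing is isomorphic to $G$, and $R(G)\le h+1$.

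For the lower bound we use the obstruction from [9]. Let $r=\lfloor(1-\delta)\log n/(2\lambda)\rfloor$ and $m=2r+1$. Let $Y$ count the components that are paths on $m$ vertices. Direct counting gives
$$\mathbb EY\sim\tfrac12n\lambda^{m-1}e^{-\lambda m}\ge n^{\delta-o(1)},\qquad\mathbb E[Y(Y-1)]\sim(\mathbb EY)^2.$$
So $Y\ge2$ whp. Replace two such components by paths on $2r$ and $2r+2$ vertices. This preserves the $r$-profile and changes the isomorphism class, so $R(G)>r$. Since $\delta$ is arbitrary, the theorem follows. ∎

## 6. The obstructions

From now on we work in Regime A.

In any simple graph, call a pair of darts $(e,e')$ *regular* if $h\le k,l<H$ and the four trees
$$T_{l+1}(\bar e),\quad T_{k+1}(e),\quad T_{l+1}(\bar e'),\quad T_{k+1}(e')\tag{4}$$
project injectively onto pairwise disjoint sets. The union of these sets is the *support* of the pair. A regular pair is *central* if $k-l\in\{0,1\}$.

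The four trees of a regular pair have height at least $h$, because their agreement ends at a finite depth at least $h$. So the components containing $e$ and $e'$ have diameter at least $r$, and the pair is a twin pair. All its branches are free, and it has a spine consisting of two disjoint paths.

**Proposition 10.** *In a good graph, every nontrivial twin pair is regular.*

*Proof.* Take a spine from Proposition 9. Adding pairs of walks cannot decrease $v-c$. So every system containing the spine has $v\ge v-c\ge2h$. If such a system had $\chi\le1$, then (G2) and (G3) would give
$$4h\le2(v-c)=v+(v-2c)\le(2+2\varepsilon)h.$$
Hence every system containing the spine has $\chi\ge2$.

Every branch is free, because adding a stopped branch to the spine would make $F$ connected.

Now consider the trees (4) with $k^*,l^*$ in place of $k,l$. Suppose two distinct nodes project to the same vertex. Each node is one of the walks of a branch, possibly extended by one edge. Add these two branches to the spine, and add each extra edge as a walk paired with itself. The resulting $F$ has at most two components, and it is connected or contains a cycle. So $\chi\le1$, which is impossible. The four trees therefore project injectively and disjointly.

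Finally suppose $k\ge H$. If $T(e)$ has height less than $H$, then $T(e)$ and $T(e')$ are finite, isomorphic and disjoint, so the pair is trivial. Otherwise, take a forward branch of depth $H$ and a backward branch of depth $h$. They form a system with $\chi=2$ and $v=4h+2L+4$, contrary to (G2). Hence $k<H$, and likewise $l<H$. ∎

**Lemma 11.** *In any simple graph, the switch at a regular pair gives a simple graph with the same $r$-profile. The pair remains regular, with the same depths and support. Regular pairs whose supports are disjoint from this support are the same before and after the switch.*

*Proof.* Write $e=ab$ and $e'=a'b'$. By regularity these four vertices are distinct, and $ab'$ and $a'b$ are not edges. The switch only changes which of the four trees are joined to which, and the altered edges have both ends in the support. This proves everything except the statement about profiles.

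Let $G_0=G-e-e'$, and let $B_0(x,t)$ denote its induced balls. The balls of radius $h+1=r$ around $a,b,a',b'$ in $G_0$ are disjoint. So these four vertices are at pairwise distance more than $2r$ in $G_0$. By regularity, their balls of radius $h$ are trees, and
$$B_0(a,h)\cong B_0(a',h),\qquad B_0(b,h)\cong B_0(b',h).$$

If $x$ is at $G_0$-distance more than $r$ from all four vertices, its ball is unchanged. Otherwise it is at distance $t\le r$ from exactly one of them, say $a$. If $t=r$, its ball is again unchanged.

If $t<r$, its ball in $G$ consists of $B_0(x,r)$ and $B_0(b,h-t)$, joined by the edge $ab$. These two parts are disjoint and have no other edge between them, because $a$ and $b$ are more than $2r$ apart in $G_0$. The switch replaces the second part by the isomorphic tree $B_0(b',h-t)$. ∎

Call the support of a regular pair a *repeat*.

**Lemma 12.** *In a good graph the following hold.*

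(a) *Distinct repeats are disjoint. Switches at regular pairs with the same support give isomorphic graphs.*

(b) *Each repeat supports exactly four central pairs. If they have $k=l$, they use the same two edges. If they have $k=l+1$, they have the same two heads.*

(c) *If $(e,e')$ and $(f,f')$ are regular pairs with different supports, then $e$ and $f$ have different types.*

*Proof.* Let $(e,e')$ be regular with spine $(P,P')$. Put $e_t=x_{t-1}x_t$ and $e'_t=x'_{t-1}x'_t$.

*Sliding along the spine.* For $|i|\le h/2$, the side tree at $x_i$ has height less than $L$. Otherwise, add to the spine a branch that leaves it at $x_i$ for $L$ steps. This gives $\chi=2$ and $v=4h+4+2L$, contrary to (G2).

The side trees at $x_i$ and $x_i'$ agree to depth at least $L$, so they are isomorphic. The tree $T(e_t)$ is the side tree at $x_t$ with $T(e_{t+1})$ attached, and similarly in the backward direction. By cancellation, for $|t|\le L$ the pair $(e_t,e'_t)$ has forward depth $k-t$ and backward depth $l+t$.

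The four trees (4) of this pair still partition the support of $(e,e')$, since each step only transfers two whole side trees from one side to the other. By Lemma 5(c), the switches at all these pairs give isomorphic graphs.

Define the *family* of $(e,e')$ to consist of
$$(e_t,e'_t),\quad(e'_t,e_t),\quad(\bar e_t,\bar e'_t),\quad(\bar e'_t,\bar e_t)\qquad(|t|\le L).$$
In each of the four forms, exactly one $t$ makes the forward depth minus the backward depth equal to $0$ or $1$. Both new depths then lie between $k$ and $l$, so that pair is regular. The family therefore contains exactly four central pairs.

If $k=l$, all four have $t=0$. If $k=l+1$, the first two forms have $t=0$ and the last two have $t=1$, so all four have heads $x_0,x'_0$.

*Overlapping supports.* For (a) and (b) it now suffices to show that any regular pair $(f,f')$ whose support meets that of $(e,e')$ belongs to this family. Let its spine be $Q=(y_i)$, $Q'=(y'_i)$.

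Form a system from the two spines. For each of the two pairs, add a branch, with one extra edge if necessary, reaching a fixed common vertex of the supports. After exchanging primed and unprimed names where needed, $P$ and $Q$ lie in the same component of $F$.

Each component of $F$ contains a path with $2h+2$ vertices. By (G2), $F$ is therefore a forest, and each component has at most $(2+\varepsilon)h$ vertices. So $P\cap Q$ is a subpath containing all but at most $\varepsilon h$ vertices of $Q$. After reversing $f,f'$ if necessary, we have $y_i=x_{i+t}$ on this subpath, for some $|t|\le\varepsilon h$. In particular $f=e_t$.

Since $v\ge2\chi h$, (G3) applies. The number of vertices in classes of size at least three is at most $3(v-2c+O(K))\le4\varepsilon h$. For every other vertex $y_i=x_{i+t}$ of the overlap, the class has size two, so $y'_i=x'_{i+t}$.

This holds for some $i<-1$ and some $i>0$. Paths in a forest are unique, so it holds for all indices between them. Hence $f'=e'_t$, proving (a) and (b).

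*Proof of (c).* Suppose $e$ and $f$ have the same type. The depth-$h$ isomorphisms carry $P$ to a path $Q$ in the support of $(f,f')$. By (a), $Q$ is disjoint from $P$ and $P'$. The pairs $(P,P')$ and $(P,Q)$ form a system with $\chi=3$, $v=6h+6$ and $c=2h+2$. This contradicts (G3). ∎

## 7. Proof of Theorem 1

Until the last subsection, $r=r_*+O(1)$, so $\mu$ is bounded. Let $N$ be the number of repeats of $G$ if $G$ is good, and let $N=0$ otherwise.

### 7.1 The number of repeats is asymptotically Poisson

Let $X$ be the number of central pairs of $G$. The spines of a $j$-tuple of central pairs form a $6j$-system that determines the tuple. Every component of its graph $F$ has at least $2h$ vertices, so $v\ge2\chi h$. Lemma 7(a) gives $\mathbb EX^j\le n^{o(1)}$ for every fixed $j$. By Cauchy–Schwarz,
$$\mathbb E[X^j;\,G\text{ bad}]=o(1).\tag{5}$$

Let $X_j$ count the ordered $j$-tuples of central pairs with disjoint supports for which each of the $4j$ trees (4) has at most $n^\theta$ vertices. By (G4) and Lemma 12, a good graph has
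$$X_j=4^jN(N-1)\cdots(N-j+1).\tag{6}$$

To compute $\mathbb EX_j$, prescribe the $4j$ trees $\tau_i$ and their truncation depths $k_i$. Suppose they have $t$ vertices in total, of which $I$ have depth less than the truncation depth of their tree. These $I$ vertices must have no edges other than the prescribed ones. The expected number of tuples with these trees is
$$\frac{n(n-1)\cdots(n-t+1)}{\prod_i|\operatorname{Aut}\tau_i|}\Big(\frac\lambda n\Big)^{t-2j}\Big(1-\frac\lambda n\Big)^{In+O(t^2)}=(1+o(1))(\lambda n)^{2j}\prod_ip_{k_i}(\tau_i).$$
This follows from (1), and the error is uniform because $t^2=O(n^{2\theta})=o(n)$.

Let $w_k$ be the probability that $\mathbf T_{k+1}$ and $\mathbf T'_{k+1}$ agree to depth $k$, are not isomorphic, and have at most $n^\theta$ vertices each. By Lemmas 3(b) and 7(a), uniformly for $h\le k<H$,
$$w_k=g_k-g_{k+1}-n^{-\omega(1)}\sim(1-\alpha)\kappa\alpha^k.$$
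Summing over the trees gives $\mathbb EX_j\sim(\lambda^2n^2\Sigma)^j$, where
$$\Sigma=\sum_{\substack{h\le k,l<H\\k-l\in\{0,1\}}}w_kw_l\sim(1-\alpha)^2\kappa^2(1+\alpha)\sum_{l\ge h}\alpha^{2l}=(1-\alpha)\kappa^2\alpha^{2h}.$$
Since $h=r-1$, we have $\lambda^2n^2\Sigma\sim4\mu$.

By (5) and (6), the $j$th factorial moment of $N$ is $\mu^j+o(1)$. The method of moments, applied along subsequences on which $\mu$ converges, gives
$$d_{\mathrm{TV}}\big(N,\operatorname{Poisson}(\mu)\big)\to0.\tag{7}$$

### 7.2 Exactly $2^N$ graphs have the given profile

Let $G$ be good, and choose one central pair in each repeat. For $S\subseteq\{1,\dots,N\}$, let $G_S$ be obtained by switching the chosen pairs indexed by $S$. By Lemma 11, every $G_S$ has the profile of $G$.

**Whp all the graphs $G_S$ are good.** The labelled graphs $G$ and $G_S$ are equally likely, since they have the same number of edges. Moreover, $G$ is recovered from $G_S$ by switching $|S|$ central pairs of $G_S$. For fixed $J$, the probability that $G$ is good, $N\le J$ and some $G_S$ is bad is therefore at most
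$$\sum_{j=1}^J\mathbb E[X^j;\,G\text{ bad}]=o(1).$$
By (7), $N$ is tight, so the claim follows.

Assume from now on that all the $G_S$ are good. They all have the same repeats. Indeed, the $N$ original repeats persist by Lemma 11. Any further repeat would be disjoint from them by Lemma 12(a), and would then be a repeat of $G$.

**Every re-pairing is isomorphic to some $G_S$.** By Proposition 10 and Lemma 12(a), switching a twin pair of $G_S$ gives a copy of $G_S$ or of some $G_{S\triangle\{i\}}$. All these graphs have the same number of small components, so no new small component is ever created. Now induct along the sequence of switches in Lemma 4(a).

**The graphs $G_S$ are pairwise non-isomorphic.** Suppose $\psi:G_S\to G_{S'}$ is an isomorphism and $i\in S\triangle S'$. Let $(e,e')$ be the chosen pair of repeat $i$ in $G_S$, with heads $b,b'$.

Its image under $\psi$ is a central pair of some repeat $i'$ in $G_{S'}$. If $i'\ne i$, choose $S''$ agreeing with $S$ at $i$ and with $S'$ at $i'$. Then $G_{S''}$ violates Lemma 12(c). So $i'=i$.

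Let $A,B,A',B'$ be the four trees (4) of $(e,e')$. We have $A\not\cong A'$ and $B\not\cong B'$. In $G_S$, the edge $e$ joins $A$ to $B$. In $G_{S'}$, $A$ is joined to $B'$ and $A'$ to $B$. Apply Lemma 12(b).

- If $k=l$, then $\psi$ maps $e$ to one of the two switched edges. So the multiset $\{A,B\}$ equals $\{A,B'\}$ or $\{A',B\}$, which is false.
- If $k=l+1$, then $\psi(b)\in\{b,b'\}$. Comparing the trees $U_{k+1}$ gives $B\oplus A\cong B\oplus A'$ or $B\oplus A\cong B'\oplus A$. Both are false by cancellation.

Together with Lemma 4(b), this shows that $M_r(G)=2^N$ whp. Part 2 of Theorem 1 follows from (7), as does part 1 for $r=r_*+O(1)$.

### 7.3 The optimal success probability

Continue to assume that all the $G_S$ are good. Let $\mathcal C_S$ be the set of labelled graphs isomorphic to $G_S$.

Each member of $\mathcal C_S$ has exactly four central pairs whose switch lies in $\mathcal C_{S\triangle\{i\}}$. Switching is an involution on the set of graphs with a distinguished central pair. By double counting, $|\mathcal C_S|=|\mathcal C_{S\triangle\{i\}}|$.

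All these graphs have the same number of edges. So, given the profile, the $2^N$ isomorphism classes are equally likely. No rule succeeds with conditional probability greater than $2^{-N}$. The algorithm of Lemma 4(c) attains this value, because its output is isomorphic to some $G_S$.

By (7), the optimal success probability and that of the algorithm both equal
$$\mathbb E\,2^{-N}+o(1)=e^{-\mu/2}+o(1).$$

### 7.4 All radii

Fix an integer $C$ and put $r_\pm=\lfloor r_*\rfloor\pm C$. The results above hold for the finitely many radii in $[r_-,r_+]$. As $C\to\infty$, we have $\mu(n,r_-)\to\infty$ and $\mu(n,r_+)\to0$, uniformly in $n$. The probability of identifiability and the optimal success probability are both non-decreasing in $r$. Parts 1 and 3 follow.

With probability tending to 1 as $n\to\infty$ and then $C\to\infty$, we have $R(G)\in[r_-,r_+]$ and the conclusions of Section 7.2 hold at every radius in this interval. On this event, every re-pairing at radius $R(G)$ is isomorphic to $G$.

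A re-pairing at a larger radius is also a re-pairing at radius $R(G)$. So whp the algorithm succeeds at every $r\ge R(G)$. This also shows that it attains the probability in part 3 above the window. Section 7.3 covers the window itself, and below the window that probability tends to 0. This proves part 4. ∎

## References

[1] R. Arratia, D. Martin, G. Reinert and M. S. Waterman, Poisson process approximation for sequence repeats, and sequencing by hybridization, *J. Comput. Biol.* 3 (1996).

[2] C. Bordenave and P. Caputo, Large deviations of empirical neighborhood distribution in sparse random graphs, *Probab. Theory Related Fields* 163 (2015); arXiv:1308.5725.

[3] C. Bordenave and S. Coste, Graphs with prescribed local neighborhoods of their universal coverings, arXiv:1712.03520.

[4] Y. Chen, The second reconstruction transition for random graphs from 2-neighborhoods, arXiv:2611.07890.

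[5] J. Ding, Y. Jiang and H. Ma, Shotgun threshold for sparse Erdős–Rényi graphs, *IEEE Trans. Inform. Theory* 69 (2023); arXiv:2208.09876.

[6] M. Dyer, A. Frieze and S. Suen, The probability of unique solutions of sequencing by hybridization, *J. Comput. Biol.* 1 (1994).

[7] J. Gaudio, C. K. Guan and A. Jin, Shotgun assembly of the non-uniform labeled lattice model, arXiv:2611.05532.

[8] Huang, Mossel, Sun, Zhang and Zhou, Shotgun assembly of random regular graphs, arXiv:1512.08473v3.

[9] T. Johnston, G. Kronenberg, A. Roberts and A. Scott, Shotgun assembly of random graphs, *Probab. Theory Related Fields* 196 (2026), 987–1026; arXiv:2211.14218.

[10] E. Mossel and N. Ross, Shotgun assembly of labeled graphs, *IEEE Trans. Netw. Sci. Eng.* 6 (2019), 145–157.
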